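\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A short proof that nobility is hereditary]
{A short proof that nobility of polynomial sequences is hereditary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henriksen, Petersen and Uhre proved that the derivatives of a ``noble''
sequence of polynomials again form a noble sequence. In particular, zeros and
critical points have the same limit distribution. We give a self-contained
proof of about two pages, using only elementary complex analysis and the first
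properties of subharmonic functions. The proof shows that the two geometric
conditions in the definition of nobility are superfluous. It also shows that
the limit distribution is preserved without the centering hypothesis, even for
derivatives of order $o(n)$, where $n$ is the degree.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(q_k)$ is a sequence of polynomials of degrees $n_k\to\infty$
\emph{whose zeros all lie in one fixed disk}. By the Gauss--Lucas theorem the
zeros of the derivatives lie in the same disk. Our statements concern only the
zeros and the tail of the sequence, so we take $q_k$ monic and discard finitely
many terms when convenient. Zeros are counted with multiplicity. For a
non-constant polynomial $q$ and a compactly supported probability measure
$\sigma$, put
\[
  \mu_q=\frac1{\deg q}\sum_{q(\zeta)=0}\delta_\zeta,
  \qquad
  p_\sigma(z)=\int\log|z-\zeta|\,d\sigma(\zeta).
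\]
Convergence of measures is weak* convergence.

\subsection*{The theorem of Henriksen, Petersen and Uhre}
The following definitions are from \cite{HPU}. The sequence $(q_k)$
\emph{centers} on a compact set $C$ if, for every closed set $L$ disjoint from
$C$, the number of zeros of $q_k$ in $L$ is bounded in $k$. (In \cite{HPU} our
standing assumption on the zeros is part of this definition.)

Let $\mu$ be a probability measure with compact support $S=\supp\mu$, and let
$W_l$ be the components of the interior of $S$. Divide the components of
$\C\setminus S$ into two families $(U_i)$ and $(V_j)$. Then $\mu$ is
\emph{noble} for this division if:
\begin{itemize}
\item[(N1)] the unbounded component is one of the $U_i$;
\item[(N2)] $p_\mu$ is non-constant on every $U_i$;
\item[(N3)] every point of $\bigcup_j\partial V_j$ lies in the closure of a
  component of $\bigcup_i\overline{U_i}\cup\bigcup_l\overline{W_l}$ that has
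  more than one point;
\item[(N4)] $\mu\bigl(\bigcup_j\overline{V_j}\bigr)=0$;
\item[(N5)] $\partial S\setminus\bigl(\bigcup_i\partial U_i\cup
  \bigcup_j\partial V_j\cup\bigcup_l\partial W_l\bigr)$ has zero area.
\end{itemize}
Given such a measure and division, the sequence $(q_k)$ is \emph{noble} if it
centers on $\C\setminus\bigcup_iU_i$ and $\mu_{q_k}\to\mu$. The main theorem of
\cite{HPU} and its companion are as follows.

\begin{theoremB}
If $(q_k)$ is noble, then so is $(q_k')$, for the same measure $\mu$ and the
same division. In particular, $\mu_{q_k^{(m)}}\to\mu$ for every $m\ge0$.
\end{theoremB}

\begin{theoremA}
If $(q_k)$ centers on a polynomially convex compact set $K$, then so does
$(q_k^{(m)})$ for every $m\ge1$.
\end{theoremA}

We deduce both from two independent statements. Call a component of
$\C\setminus\supp\mu$ \emph{flat} if $p_\mu$ is constant on it. Flat components
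are bounded, because $p_\mu(z)\to\infty$ as $z\to\infty$.

\begin{theorem}\label{thm:dist}
Suppose that $\mu_{q_k}\to\mu$ and that $\mu(\partial V)=0$ for every flat
component $V$. Then $\mu_{q_k'}\to\mu$.
\end{theorem}

\begin{proposition}\label{prop:center}
Suppose that $(q_k)$ centers on $C$ and that, for every subsequential limit
$\mu$ of $(\mu_{q_k})$, the potential $p_\mu$ is non-constant on each component
of $\C\setminus C$. Then $(q_k')$ centers on $C$.
\end{proposition}

\begin{proof}[Deduction of Theorems B and A]
Let $(q_k)$ be noble. By (N2) and Proposition~\ref{prop:center}, $(q_k')$
centers on $\C\setminus\bigcup_iU_i$. By (N2) again, every flat component is
one of the $V_j$, so (N4) and Theorem~\ref{thm:dist} give $\mu_{q_k'}\to\mu$.
Thus $(q_k')$ is noble.

In Theorem A the set $\C\setminus K$ is connected and unbounded, so no
potential $p_\mu$ is constant on it, and Proposition~\ref{prop:center} applies.
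In both theorems, higher derivatives follow by induction.
\end{proof}

\subsection*{Previous work}
Totik \cite[Theorem 1.6]{T} proved that $\mu_{q_k'}\to\mu$ if $\mu$ gives no
mass to the inner boundary of $S$, a set that contains the boundary of every
bounded component of $\C\setminus S$. Theorem~B reaches many cases in which
this hypothesis fails.

The proof in \cite{HPU} compares $u=p_\mu$ with $v=p_\nu$, where $\nu$ is a
limit distribution of the critical points. It obtains $u=v$ on the $U_i$ from
centering, and imports $u=v$ on the $W_l$ from Step~IV of Totik's proof. It
carries the equality to boundaries using the non-thinness of connected sets,
which is where (N3) is needed. It treats the $V_j$ by two gluing arguments and
Weyl's lemma, following Buff and Gauthier \cite[Lemma 3]{BG}, and it discards
the rest of $S$ by (N5). Centering is proved by a diagonal extraction of zeros,
a covering argument and Rouch\'e's theorem.

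Separately, Eremenko \cite[Section 3]{E} showed, for general sequences of
analytic functions, that $v\le u$ and that $u$ is locally constant where $v<u$.
His proof uses a theorem of Azarin to control exceptional sets. He deduced that
$\mu_{q_k'}\to\mu$ when $\C\setminus S$ is connected.

\subsection*{What is new}
The main contribution is the proof. It assumes no result from the papers above,
and uses no thinness, capacity or estimate of exceptional sets.
\begin{enumerate}
\item Eremenko's dichotomy (Lemma~\ref{lem:key}) is derived from the two-point
  inequality \eqref{eq:two}. The statement, and the idea of comparing $q_k$
  and $q_k'$ on a small disk, are his. The two-point form needs only bounds for
  maxima, so Azarin's theorem is not required. The lemma gives $u=v$ at
  \emph{every} point of $S$ and of the $U_i$ at once, so $S$ never has to be
  decomposed.
\item The flat components are treated by a single gluing, of the kind used in
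  \cite{BG,HPU}, followed by testing against $|z|^2$.
\item Centering is proved from the logarithmic derivative, as in \cite{HPU},
  whose Theorem~1 implies Proposition~\ref{prop:center}. Clearing the poles
  first reduces the proof to one application of Hurwitz's theorem.
\end{enumerate}
As a by-product, Theorem~B holds without (N3) and (N5), and its convergence
statement holds without centering. For sequences with bounded zeros,
Theorem~\ref{thm:dist} also contains Totik's convergence theorem. In
Section~\ref{sec:compl}, which is not needed for Theorems A and B, we extend
Theorem~\ref{thm:dist} to derivatives of order $o(n_k)$. To our knowledge
neither Theorem~\ref{thm:dist} nor this extension has been stated before.

\subsection*{Background and notation}
We use the following textbook facts \cite[Chapters 2 and 3]{R}. A function is
subharmonic if it is upper semicontinuous and satisfies, at each point, the
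submean inequality on all sufficiently small circles. A subharmonic function
$w\not\equiv-\infty$ on $\C$ is locally integrable, and its distributional
Laplacian $\Delta w$ is a positive measure. The potential $p_\sigma$ is
subharmonic on $\C$ and harmonic off $\supp\sigma$, and
$\Delta p_\sigma=2\pi\sigma$.

We write $B(a,r)$ for the closed disk with center $a$ and radius $r$,
$K^\circ$ for the interior of $K$, and $\|f\|_K=\max_K|f|$. We set
$\sup\emptyset=-\infty$.

\section{Proof of Theorem~\ref{thm:dist}}\label{sec:dist}

We begin with a standard form of Hartogs' lemma, proved here for completeness.

\begin{lemma}\label{lem:max}
Let $\sigma_k\to\sigma$ be probability measures supported in a fixed disk. For
every non-empty compact set $K$,
\[
  \sup_{K^\circ}p_\sigma\;\le\;\limsup_{k\to\infty}\,\max_Kp_{\sigma_k}
  \;\le\;\max_Kp_\sigma .
\]
\end{lemma}

\begin{proof}
The mean of $p_\sigma$ over the circle of radius $\eps$ about $z$ is
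\[
  p^\eps_\sigma(z)=\int\log\max\{|z-\zeta|,\eps\}\,d\sigma(\zeta).
\]
This function is $(1/\eps)$-Lipschitz and decreases to $p_\sigma$ as
$\eps\downarrow0$. For fixed $\eps$ we have
$p^\eps_{\sigma_k}\to p^\eps_\sigma$ pointwise, hence uniformly on $K$.

If $B(z,\eps)\subset K$, then
$p_\sigma(z)\le p_\sigma^\eps(z)=\lim_k p^\eps_{\sigma_k}(z)
\le\limsup_k\max_Kp_{\sigma_k}$. This is the first inequality.
If $c>\max_Kp_\sigma$, the nested open sets $\{p^\eps_\sigma<c\}$ cover $K$, so
one of them contains $K$. For that $\eps$ and all large $k$ we have
$p_{\sigma_k}\le p^\eps_{\sigma_k}<c$ on $K$. This gives the second inequality.
\end{proof}

Now let $\mu_{q_k}\to\mu$ and $S=\supp\mu$. By weak* compactness,
Theorem~\ref{thm:dist} follows if every subsequential limit $\nu$ of
$(\mu_{q_k'})$ equals $\mu$. So we pass to a subsequence with
$\mu_{q_k'}\to\nu$, and put
\[
  u=p_\mu,\qquad v=p_\nu .
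\]
We have $\log|q_k|=n_k\,p_{\mu_{q_k}}$ and
$\log|q_k'|=(n_k-1)\,p_{\mu_{q_k'}}+\log n_k$. Hence Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:growth}
  \sup_{K^\circ}u\le\limsup_{k\to\infty}\frac{\log\|q_k\|_K}{n_k}\le\max_Ku,
  \qquad
  \sup_{K^\circ}v\le\limsup_{k\to\infty}\frac{\log\|q_k'\|_K}{n_k}\le\max_Kv .
\end{equation}

\begin{lemma}\label{lem:key}
We have $v\le u$ everywhere, and $v=u$ at every point outside the flat
components. In particular, $v=u$ on $S$.
\end{lemma}

\begin{proof}
Let $B=B(a,r)$ and $b\in B^\circ$. Cauchy's estimate and integration along
segments from $b$ give
\[
  \|q_k'\|_B\le r^{-1}\|q_k\|_{B(a,2r)},
  \qquad
  \|q_k\|_B\le|q_k(b)|+2r\|q_k'\|_B .
\]
Apply the operation $\limsup_k n_k^{-1}\log(\cdot)$, which ignores constant
factors and turns a sum into a maximum. By \eqref{eq:growth}, with $K$ equal to
$B$, $B(a,2r)$ and $\{b\}$, we obtain
\begin{align}
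  v(a)&\le\max_{B(a,2r)}u,\label{eq:one}\\
  u(z)&\le\max\Bigl\{u(b),\ \max_Bv\Bigr\}
  \qquad\text{for all }z,b\in B^\circ.\label{eq:two}
\end{align}
Letting $r\to0$ in \eqref{eq:one} gives $v(a)\le u(a)$, by upper semicontinuity
of $u$.

Suppose $v(a)<u(a)$. By upper semicontinuity of $v$, we can choose $r$ with
$\max_Bv<u(a)$. Then \eqref{eq:two} with $b=a$ says that $u\le u(a)$ on
$B^\circ$, and \eqref{eq:two} with $z=a$ says that $u\ge u(a)$ on $B^\circ$. So
$u$ is constant near $a$. Since $\Delta u=2\pi\mu$, the point $a$ lies in a
component of $\C\setminus S$. That component is flat, by the identity theorem
for harmonic functions.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:dist}]
Let $V$ be a flat component, and define
\[
  w=v\ \text{ on }V,\qquad w=u\ \text{ on }\C\setminus V .
\]
By Lemma~\ref{lem:key} we have $v\le w\le u$ on $\C$, and the three functions
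agree on $\partial V\subset S$. At a point of $\partial V$, therefore, $w$
inherits upper semicontinuity from $u$ and the submean inequality from $v$.
Near any other point, $w$ coincides with $u$ or with $v$. Thus $w$ is
subharmonic on $\C$.

The positive measures $\Delta w$ and $\Delta u=2\pi\mu$ agree on the open set
$\C\setminus\overline V$, and $\mu(\overline V)=\mu(\partial V)=0$. Hence
$\Delta w\ge\Delta u$ on $\C$. Since $V$ is bounded, there is a smooth,
compactly supported function $\varphi\ge0$ equal to $|z|^2$ on $V$. With $dA$
denoting area measure,
\[
  0\le\int\varphi\,d(\Delta w-\Delta u)=\int(w-u)\,\Delta\varphi\,dA
  =4\int_V(v-u)\,dA .
\]
As $v\le u$, it follows that $v=u$ almost everywhere in $V$.

There are at most countably many flat components, and $v=u$ outside them. So
$v=u$ almost everywhere in $\C$, and taking Laplacians gives $\nu=\mu$.
\end{proof}

\section{Proof of Proposition~\ref{prop:center}}

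The zeros of the $q_k'$ lie in a fixed disk. By compactness, it is therefore
enough to bound their number in each closed disk $B$ disjoint from $C$. Suppose
that this number tends to infinity along a subsequence.

Choose an open disk $D\supset B$ with $\overline D\cap C=\emptyset$. Write
$q_k=P_kQ_k$, where $P_k$ is the monic polynomial formed from the zeros of
$q_k$ in $D$. By centering, $\deg P_k$ is bounded. Along a further subsequence,
$P_k$ has fixed degree and converges to a monic polynomial $P$, and $\mu_{q_k}$
converges to a measure $\mu$. By centering again, $\supp\mu\subset C$.

Since $\mu_{q_k}(D)\to0$, the restrictions of $\mu_{q_k}$ to $\C\setminus D$
also converge to $\mu$. So, for $z\in D$,
\[
  \frac{Q_k'(z)}{n_kQ_k(z)}
  =\int_{\C\setminus D}\frac{d\mu_{q_k}(\zeta)}{z-\zeta}
  \;\longrightarrow\;
  F(z):=\int\frac{d\mu(\zeta)}{z-\zeta}
  =2\,\frac{\partial p_\mu}{\partial z}(z).
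\]
The convergence is locally uniform, because these holomorphic functions are
bounded by $1/\dist(z,\partial D)$. Also $F\not\equiv0$ in $D$, because $p_\mu$
is harmonic and non-constant on the component of $\C\setminus C$ containing
$D$. Hence
\[
  \frac{q_k'}{n_kQ_k}=\frac{P_k'}{n_k}+P_k\,\frac{Q_k'}{n_kQ_k}
  \;\longrightarrow\;PF\not\equiv0
  \qquad\text{locally uniformly in }D .
\]
The left side is holomorphic in $D$ and has the same zeros there as $q_k'$. By
Hurwitz's theorem, the number of these zeros in $B$ stays bounded. This is a
contradiction. \qed

\medskip
The proofs of Theorems A and B are now complete.

\section{Complements}\label{sec:compl}

\subsection*{Two examples}
The hypothesis on flat components in Theorem~\ref{thm:dist} cannot be omitted.
For $q_k=z^k-1$, the measure $\mu$ is normalized arc length on the unit circle,
the unit disk is flat, and $\mu_{q_k'}=\delta_0$.

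Theorem~\ref{thm:dist} applies to some measures that are not noble for any
division. Start with a closed square. At stage $j=1,2,\dots$, divide each
remaining square into $(2j+1)^2$ equal squares and remove the open middle one.
The resulting carpet $S$ has empty interior and positive area. Let $\mu$ be
normalized area measure on $S$; its support is $S$. Every component of
$\C\setminus S$ has a boundary of zero area. So Theorem~\ref{thm:dist} applies,
while (N5) fails.

\subsection*{Derivatives of growing order}
Replacing integration along a segment by Taylor's formula gives the following.

\begin{theorem}\label{thm:high}
Under the hypotheses of Theorem~\ref{thm:dist}, we have
$\mu_{q_k^{(m_k)}}\to\mu$ for every sequence of positive integers $m_k=o(n_k)$.
\end{theorem}

For random polynomials with independent, identically distributed zeros, Zhu
\cite{Z} proved this conclusion almost surely for every law $\mu$, extending
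work of Angst, Nguyen and Poly \cite{ANP}. Theorem~\ref{thm:high} restricts
$\mu$ but applies to every sequence with bounded zeros. The inequality $v\le u$
in this range, and the device of splitting off the Taylor polynomial of degree
less than $m_k$, also appear in \cite{Z}.

\begin{proof}
Write $n=n_k$, $m=m_k$ and $g_k=q_k^{(m)}/m!$. Pass to a subsequence with
$\mu_{g_k}\to\nu$, and put $u=p_\mu$ and $v=p_\nu$. The leading coefficient of
$g_k$ is $\binom nm$, and $1\le\binom nm\le(en/m)^m=e^{o(n)}$. Thus
\[
  \frac1n\log|g_k|=\Bigl(1-\frac mn\Bigr)p_{\mu_{g_k}}+o(1),
\]
and \eqref{eq:growth} holds with $g_k$ in place of $q_k'$.

Let $B=B(a,r)$ with $r\le\frac12$, let $b\in B^\circ$, and let $0<\eps<1$. For
$z\in B$ we have $|z-b|\le1$ and
\[
  q_k(z)=\sum_{j<m}\frac{q_k^{(j)}(b)}{j!}(z-b)^j
  +(z-b)^m\int_0^1m(1-t)^{m-1}g_k\bigl(b+t(z-b)\bigr)\,dt .
\]
Cauchy's estimates and this formula give
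\[
  \|g_k\|_B\le r^{-m}\|q_k\|_{B(a,2r)},
  \qquad
  \|q_k\|_B\le m\,\eps^{-m}\|q_k\|_{B(b,\eps)}+\|g_k\|_B .
\]
The factors $r^{-m}$ and $m\eps^{-m}$ are $e^{o(n)}$. So \eqref{eq:growth}
yields \eqref{eq:one}, and it yields \eqref{eq:two} with $\max_{B(b,\eps)}u$ in
place of $u(b)$. Letting $\eps\to0$ gives \eqref{eq:two} itself. The rest of
Section~\ref{sec:dist} uses the polynomials only through \eqref{eq:one} and
\eqref{eq:two} for small $r$. Hence $\nu=\mu$.
\end{proof}

\end{document}
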